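# Long Time Behaviour of Multi-Component Becker–Döring Systems: Convergence and Its Failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Becker–Döring equations with $d$ types of monomers under detailed balance. For $d=2$, Scholten showed that some solution minimises the relative entropy as $t\to\infty$, provided that both types attach at comparable rates and the free energy is uniformly concave. We prove this for every solution and every $d$, without concavity, and with a separate growth law for each type. We then disprove the corresponding statement for arbitrary positive rates of at most linear growth. For the idealised Kelvin model there are rates, falling below linear growth by an arbitrarily slowly vanishing factor, for which the monomer densities oscillate forever. With one component this cannot happen: there, convergence holds for all positive rates of at most linear growth.

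## 1 Introduction

### 1.1 One-Component System

In the model of Becker and Döring [3], clusters gain or lose one monomer at a time. Ball, Carr and Penrose [2] determined its long time behaviour. Up to a critical mass, solutions converge strongly to equilibrium. Above it, the excess mass escapes to ever larger clusters. Ball and Carr [1] and Slemrod [10] extended this to general data and linearly growing rates; see [6] for a survey.

These proofs use a weak* continuous entropy and a maximum principle. Neither is available with two types of monomers. Scholten [8, 9] developed the theory for that case and proved the convergence theorem that we improve here.

### 1.2 Multi-Component System

Clusters are indexed by $x\in\Omega=\mathbb N_0^d\setminus\{0\}$. We write $|x|$ for the $\ell^1$ norm, $\hat x=x/|x|$ for the composition, and $z_i=c_{e_i}$ for the monomer densities. Given rates $a^i_x>0$ and a partition function $Q_x>0$ with $Q_{e_i}=1$, the fluxes are
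$$J^i_x=a^i_xj^i_x,\qquad j^i_x=z_ic_x-\frac{Q_x}{Q_{x+e_i}}c_{x+e_i}.$$
The equations read, in weak form,
$$\frac{d}{dt}\sum_xg_xc_x=\sum_{x,i}(g_{x+e_i}-g_x-g_{e_i})J^i_x.\tag{1.1}$$
Let $X^+$ be the set of sequences $c\ge0$ with finite mass vector $\rho(c)=\sum_xxc_x$.

**Definition 1.1** (Solutions). A solution is a map $c:[0,\infty)\to X^+$ with continuous components and locally bounded mass, such that $\sum|J^i_x|\in L^1_{\rm loc}$ and (1.1) holds in integrated form for finitely supported $g$.

### 1.3 Basic Properties

We always assume
$$a^i_x\le C|x|,\qquad|\ln Q_x|\le C|x|.\tag{1.2}$$
For $d=2$, solutions exist for all data in $X^+$ [8, Theorem 2.8]. The truncation argument given there does not depend on $d$. The entropy and its dissipation are
$$V(c)=\sum_xc_x\Big(\ln\frac{c_x}{Q_x}-1\Big),\qquad D=\sum_{x,i}D^i_x,\quad D^i_x=J^i_x\ln\frac{z_ic_xQ_{x+e_i}}{Q_xc_{x+e_i}}\ge0.$$
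The equilibria are $\bar c^z_x=z^xQ_x$. Let $\mathcal E$ be the set of $z\in(0,\infty)^d$ for which $\bar c^z$ has finite mass. With $\Psi(u)=u\ln u+1-u$, the relative entropy is
$$H[c|\bar c^z]=\sum_x\bar c^z_x\Psi(c_x/\bar c^z_x)=V(c)-\rho(c)\cdot\ln z+\sum_x\bar c^z_x.\tag{1.3}$$

We say that $\rho$ *selects* $z\in\mathcal E$ if $\inf\{H[c|\bar c^z]:\rho(c)=\rho\}=0$. At most one $z$ is selected. Indeed, by (1.3) two candidates have the same minimising sequences, and these converge pointwise to both equilibria. For $d=2$, this is the equilibrium of [9, Theorems 1.5 and 1.7].

### 1.4 Coefficients

We make one kinetic and one thermodynamic assumption.

**(K)** For each $i$ we have $C^{-1}A_i(|x|)\le a^i_x\le CA_i(|x|)$, where $A_i>0$, $A_i(n)/n$ is nonincreasing, and $\inf_nA_i(2n)/A_i(n)>0$.

**(T)** For every $\varepsilon>0$ there is $K\ge2$ such that
$$\sum_{i:\,x_i>0}x_i\max\Big\{\ln\frac{Q_x}{Q_{x-e_i}},-K\Big\}\le\ln Q_x+\varepsilon|x|\qquad\text{for }|x|\ge K.$$
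It suffices that this holds for some $\tilde Q$ with $\tilde Q_{e_i}=1$ and $\tilde Q/Q$ bounded above and below.

Assumption (K) allows $A_i(n)=n^{\alpha_i}$ with unrelated exponents $\alpha_i\le1$. Assumption (T) is a one-sided discrete form of Euler's identity $x\cdot\nabla F=F$ for functions of degree one.

The main theorem of [9], Theorem 1.9, treats $d=2$ and $A_1=A_2=n^\alpha$. It assumes that the quotients of $Q$ are asymptotically given by a bulk free energy $\Phi$ (assumption iii) there). It further assumes uniform concavity, a boundary condition and a condition on higher order terms (assumptions iv)–vi)). We show in Section 3.2 that iii) alone implies (T).

### 1.5 Main Theorems

**Theorem 1.2** (Convergence). *Let $d\ge1$ and assume (1.2), (K) and (T). Every solution with mass $\rho\in(0,\infty)^d$ satisfies $H[c(t)|\bar c^z]\to0$, where $z$ is selected by $\rho$. In particular $c_x(t)\to\bar c^z_x$ for all $x$.*

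The selected equilibrium does not depend on the rates, so one might expect (K) to be superfluous. It is not, even for the idealised Kelvin model
$$Q_x=\binom{|x|}{x_1}q_{|x|},\qquad q_1=1,\quad q_n=e^{-n^{2/3}}\ \ (n\ge2),\tag{1.4}$$
which satisfies all thermodynamic assumptions of [9].

**Theorem 1.3** (Persistent oscillation). *Let $d=2$, let $Q$ be given by (1.4), and let $\varepsilon_n\in(0,\frac12]$ tend to zero. There are rates with*
$$\varepsilon_{|x|}|x|\le a^i_x\le|x|$$
*and an initial datum in $X^+$ such that every solution starting from it satisfies*
$$\liminf_{t\to\infty}z_1(t)<\tfrac13,\qquad\limsup_{t\to\infty}z_1(t)>\tfrac23.$$

So for $A_i(n)=n$, the lower bound in (K) cannot be weakened by any factor tending to zero. This phenomenon needs two components.

**Theorem 1.4** (One component). *Let $d=1$, $0<a_n\le Cn$ and $Q_n^{1/n}\to1/z_s\in(0,\infty)$. Put $\rho_s=\sum nz_s^nQ_n$. Every solution of mass $\rho\le\rho_s$ converges in norm to the equilibrium of mass $\rho$. Every solution of mass $\rho>\rho_s$ converges pointwise to $\bar c^{z_s}$.*

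This removes the further conditions on the coefficients imposed in [10] and in [9, Section 3.3]. We do not know whether Theorem 1.3 has an analogue for $A_i(n)=n^\alpha$ with $\alpha<1$. Nor do we know whether (T) can be replaced by $\ln Q_x=|x|\Phi(\hat x)+o(|x|)$ with $\Phi$ continuous.

The plan for Theorem 1.2 is taken from [9]: find a time window in which mass cannot escape but entropy must be dissipated. In [9], building on [7] and [4], the dissipation is bounded through a logarithmic Sobolev inequality, and this is where concavity enters. We instead test the fluxes with the dilation field $x$ (Section 2.2). Section 3 proves Theorems 1.2 and 1.4, and Section 4 proves Theorem 1.3.

## 2 Dissipation Estimates

### 2.1 Entropy Inequality and Timescale

**Lemma 2.1** (Entropy inequality). *Every solution conserves $\rho$, satisfies (1.1) for all $g$ with bounded increments, and obeys*
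$$V(c(t_2))+\int_{t_1}^{t_2}D\,dt\le V(c(t_1))\qquad(t_1<t_2).$$
*In particular $\int_0^\infty D\,dt<\infty$.*

*Proof.* Let $\chi_x=\min\{1,(2-|x|/N)_+\}$. If $g$ has bounded increments, so does $\chi g$, uniformly in $N$. Dominated convergence gives (1.1) for $g$, and $g=x_i$ gives conservation of mass.

For any sequence $\phi$,
$$\begin{aligned}\chi_{x+e_i}\phi_{x+e_i}-\chi_x\phi_x-\phi_{e_i}={}&\chi_{x+e_i}(\phi_{x+e_i}-\phi_x-\phi_{e_i})\\&+(\chi_{x+e_i}-\chi_x)\phi_x-(1-\chi_{x+e_i})\phi_{e_i}.\end{aligned}\tag{2.1}$$
Take $\phi_x=\ln(c_x/Q_x+\varepsilon^{|x|})$, so that $|\phi_x|\le C_\varepsilon|x|$. The derivative of $\sum\chi_x(c_x+\varepsilon^{|x|}Q_x)(\phi_x-1)$ is the sum over $x,i$ of $J^i_x$ times (2.1). The last two terms of (2.1) are bounded and vanish for $|x|<N$. They therefore disappear after integrating in time and letting $N\to\infty$.

For the first term put $A=z_ic_x/Q_x$, $B=c_{x+e_i}/Q_{x+e_i}$, $B'=B+\varepsilon^{|x|+1}$ and $r=\varepsilon c_x/Q_x+z_i\varepsilon^{|x|}$. Then
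$$J^i_x(\phi_x+\phi_{e_i}-\phi_{x+e_i})=a^i_xQ_x(A-B)\ln\frac{B'+A-B+r}{B'}\ge-a^i_xQ_xr.$$
Indeed, the product is negative only if $A<B$, and then $B-A\le B'$ while the logarithm is at most $r/B'$. By (1.2), $\sum a^i_xQ_xr\to0$ uniformly in time as $\varepsilon\to0$. Now apply Fatou's lemma, first as $N\to\infty$ and then as $\varepsilon\to0$.

The bound $y|\ln y|\le C(|x|y+e^{-|x|/2})$ for bounded $y\ge0$ justifies the convergence of the entropies. It also shows that $V$ is bounded on sets of bounded mass. ∎

If $|j^i_x|>\lambda z_ic_x$ with $0<\lambda\le1$, the logarithm in $D^i_x$ has modulus at least $\lambda/2$. Hence
$$|j^i_x|\le\lambda z_ic_x+\frac{2D^i_x}{\lambda a^i_x}.\tag{2.2}$$

**Lemma 2.2** (Timescale). *Assume (K). For every solution there are $t_n\to\infty$ and $N^n_i\in\mathbb N\cup\{\infty\}$ with $N_i^n\to\infty$ such that $c^n=c(t_n)$ satisfies, for each $i$,*
$$\sum_{|x|<N^n_i}|x|\,|j^i_x(c^n)|\to0,\qquad\sum_{|x|>N^n_i}x_ic^n_x\to0.\tag{2.3}$$

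*Proof.* Fix $K\in\mathbb N$ and let $\lambda=1/K$. For large $\tau$, let $N_i$ be the least $n$ with $n/A_i(n)\ge\tau$, or $\infty$ if there is none. By (K) there is $C_K\ge1$, independent of $\tau$, with
$$a^i_x\le C|x|/\tau\ \text{ for }|x|\ge N_i,\qquad|x|/a^i_x\le C_K\tau\ \text{ for }|x|\le KN_i.$$
Choose $t_0\ge K$ with $\int_{t_0}^\infty D\le\lambda^2/C_K$. Then choose $\tau$ so large that $\sum(x_i-N_i)_+c_x(t_0)\le\lambda$ for all $i$.

Test (1.1) with $(x_i-N_i)_+$. Only the fluxes $J^i_x$ with $x_i\ge N_i$ appear, so (2.2) gives $\sum(x_i-N_i)_+c_x\le C\lambda$ on $[t_0,t_0+\tau]$. On this interval,
$$\sum_{|x|>KN_i}x_ic_x\le C\lambda+N_i\sum_{|x|>KN_i}c_x\le C\lambda.$$
At some time in the interval $\tau D\le\lambda^2/C_K$, and then (2.2) gives $\sum_{|x|<KN_i}|x||j^i_x|\le C\lambda$. Use the cut-offs $KN_i$ and let $K\to\infty$. ∎

### 2.2 The Dilation Estimate

The next statement does not involve the rates.

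**Proposition 2.3** (Small fluxes imply small entropy). *Assume (T). Let $c^n\in X^+$ have all masses $\rho_i(c^n)$ between two positive constants, and satisfy (2.3) with $N_i^n\to\infty$. Then $H[c^n|\bar c^z]\to0$ along a subsequence, for some $z\in\mathcal E$.*

*Proof.* Replacing $(Q,c^n)$ by $(\tilde Q,c^n\tilde Q/Q)$ multiplies each term of the masses, of (2.3) and of $H$ by a factor bounded above and below. So we may assume that $Q$ itself satisfies the inequality in (T).

Pass to a pointwise convergent subsequence, and let $z$ be the limit of the monomer densities $z^n$. All $j^i_x$ vanish in the limit. Thus the limit is $\bar c^z$, and it has finite mass by Fatou's lemma.

Put $\beta^i_x=Q_{x-e_i}/Q_x$ for $x_i>0$ and $|x|\ge2$. Then $\beta^i_xc_x=z_ic_{x-e_i}-j^i_{x-e_i}$. Multiplying by $x_i$ and using (2.3), we get for every $M\ge1$
$$\sum_{M<|x|\le N^n_i}x_i\beta^i_xc^n_x\le z^n_i\sum_{M\le|x|<N^n_i}(x_i+1)c^n_x+o(1).\tag{2.4}$$

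*Step 1: $z_i>0$.* By (T) and (1.2), $x_i\ln(1/\beta^i_x)\le C|x|$. So $\beta^i_x$ is bounded below on $\{x_i\ge\delta|x|\}$ for each $\delta>0$. If $z_i=0$, then (2.4) with $M=1$ and (2.3) show that the Type $i$ mass on this set tends to zero. The Type $i$ mass on its complement is at most $C\delta$. For small $\delta$ this contradicts the lower bound on $\rho_i(c^n)$.

*Step 2: the tail.* Fix $\varepsilon$, take $K$ from (T), and let $M\ge K$. Put $\theta^i_x=\min\{\ln\beta^i_x,K\}-\ln z^n_i$. Since $1+\theta^i_x\le\beta^i_x/z^n_i$, we may divide (2.4) by $z_i^n$ and subtract $\sum_{M<|x|\le N^n_i}x_ic_x^n$ to obtain
$$\sum_{M<|x|\le N^n_i}x_i\theta^i_xc^n_x\le\sum_{|x|=M}x_ic^n_x+\sum_{|x|\ge M}c^n_x+o(1).$$
The $\theta^i_x$ are bounded above, so (2.3) lets us drop the restriction $|x|\le N^n_i$. By (T),
$$\sum_ix_i\theta^i_x\ge-\ln Q_x-x\cdot\ln z^n-\varepsilon|x|.$$
Summing over $i$ therefore gives
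$$\limsup_n\sum_{|x|>M}c^n_x\ln\frac1{\bar c^z_x}\le C\varepsilon+\frac CM+\sum_{|x|=M}|x|\bar c^z_x.\tag{2.5}$$

*Step 3: the entropy.* For large $M$ and $|x|>M$ we have $c^n_x\le1$, and hence
$$\bar c^z_x\Psi(c^n_x/\bar c^z_x)\le c^n_x\ln(1/\bar c^z_x)+\bar c^z_x.$$
The terms of $H$ with $|x|\le M$ tend to zero. Apply (2.5), let $M\to\infty$, and then let $\varepsilon\to0$. ∎

## 3 Convergence Theorems

### 3.1 Proof Under Direct Assumptions on $Q$

*Proof of Theorem 1.2.* Lemma 2.2 and Proposition 2.3 give $z\in\mathcal E$ and $t_n\to\infty$ with $H[c(t_n)|\bar c^z]\to0$. In particular $\rho$ selects $z$. By (1.3) and Lemma 2.1, $H[c(t)|\bar c^z]$ is nonincreasing, so it tends to zero. ∎

### 3.2 Reduction to $\Phi$ and Concentration of the Escaping Mass

**Proposition 3.1.** *Let $p_i$ be continuous on the part $\{\xi_i>0\}$ of the unit simplex, with $\xi_ip_i(\xi)\to0$ uniformly as $\xi_i\to0$. Suppose that*
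$$\ln(Q_x/Q_{x-e_i})=p_i(\hat x)+o(1)\qquad\text{uniformly as }|x|\to\infty,\ x_i>0.$$
*Put $\Phi=\sum_i\xi_ip_i$. Then $\ln Q_x=|x|\Phi(\hat x)+o(|x|)$, and (T) holds.*

*Proof.* We have $\sum_i\hat x_i\ln(Q_x/Q_{x-e_i})=\Phi(\hat x)+o(1)$. Remove monomers from $x$ one by one, uniformly at random, and let $X_k$ be the resulting cluster of size $k$. Telescoping gives
$$\ln Q_x=\sum_{k=2}^{|x|}\big(\mathbb E\,\Phi(\hat X_k)+o_{k\to\infty}(1)\big).$$
The vector $\hat X_k$ has mean $\hat x$ and variance $O(1/k)$, and $\Phi$ is uniformly continuous. This proves the first claim, and with it the inequality in (T) without truncation.

For large $K$, truncation only affects terms for which $\hat x_i$ is small. Those terms are at most $\varepsilon|x|$ in modulus. ∎

Assumption iii) of [9] gives the hypothesis of Proposition 3.1 with $p_1=\Phi+(1-\xi)\Phi'$ and $p_2=\Phi-\xi\Phi'$, where $\xi=\xi_1$. Another admissible family is
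$$Q_{r,s}=\binom{r+s}{r}^{\beta}\exp\Big(-\frac{\chi rs}{r+s}-(v_1r+v_2s)^{2/3}\Big)\qquad(r+s\ge2),$$
with $\beta,\chi\in\mathbb R$ and $v_1,v_2>0$. For $\beta=1$ and $\chi>2$ it describes a mixture with a miscibility gap, and $\Phi$ is not concave.

**Corollary 3.2** (Concentration). *In Theorem 1.2, suppose that $\ln Q_x=|x|\Phi(\hat x)+o(|x|)$ with $\Phi$ continuous. Put $G_z(\xi)=\xi\cdot\ln z+\Phi(\xi)$. For every $\delta>0$,*
$$\sum_{G_z(\hat x)\le-\delta}|x|\,|c_x(t)-\bar c^z_x|\to0.$$
*The lost mass $\rho-\rho(\bar c^z)$ lies in the convex cone generated by $\{G_z=0\}$.*

*Proof.* We have $G_z\le0$ because $z\in\mathcal E$. Use $\lambda c\le\bar c\,\Psi(c/\bar c)+e^\lambda\bar c$ with $\lambda=\delta|x|/2$. Since $\sum_{G_z(\hat x)\le-\delta}e^{\delta|x|/2}\bar c^z_x<\infty$, the mass on this set is tight as $t\to\infty$. This proves the first claim.

Hence every weak limit point of the measures $\sum_x|x|(c_x(t)-\bar c^z_x)\delta_{\hat x}$ is supported on $\{G_z=0\}$. It is nonnegative by Fatou's lemma, and its first moment is the lost mass. ∎

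For strictly concave $\Phi$ the cone is at most a ray, which recovers the last assertion of [9, Theorem 1.9].

### 3.3 The One-Component System

The comparison of tail sums below goes back to [1]; see also [5]. What we add is a supersolution that works for all rates.

*Proof of Theorem 1.4.* By (2.2) and Lemma 2.1, $\int_t^{t+1}\sum|J_n|\to0$. So every pointwise limit point of $c(t)$ is an equilibrium $\bar c^z$ with $0\le z\le z_s$.

As in [2], the functional $V-\rho\ln z_s$ is continuous under pointwise convergence at bounded mass, because $\ln(z_s^nQ_n)=o(n)$. It is monotone in time. On equilibria its $z$-derivative is $z^{-1}\ln(z/z_s)\sum n^2\bar c^z_n<0$. Hence the limit point $\bar c^z$ is unique. If $z=z_s$, Fatou's lemma gives $\rho\ge\rho_s$. It remains to show that no mass is lost if $z<z_s$.

Choose $y<z_s$ and $T$ with $c_1(t)\le y$ for $t\ge T$. Put $\pi_n=y^nQ_n$ and $b_n=a_{n-1}Q_{n-1}/Q_n$. Let $w^{(k)}$ be the probability distribution proportional to $\pi_n\mathbf 1_{n\ge k}$. Its mean is at most $Ck$, since $\ln\pi_n=n\ln(y/z_s)+o(n)$. Thus
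$$w=\rho\,w^{(1)}+\sum_kc_k(T)\,w^{(k)}$$
has finite mass. Moreover $w_n/\pi_n$ is nondecreasing, so $a_{n-1}c_1w_{n-1}\le b_nw_n$ for $t\ge T$.

The tails $G_n=\sum_{k\ge n}c_k$ satisfy
$$\dot G_n=a_{n-1}c_1(G_{n-1}-G_n)-b_n(G_n-G_{n+1})\qquad(n\ge2).$$
The tails $\bar G_n$ of $w$ form a supersolution with $\bar G_n\ge G_n(T)$ and $\bar G_1\ge\rho\ge G_1(t)$. Since $G_N\le\rho/N$, comparison on $2\le n<N$ gives $G_n(t)\le\bar G_n+\rho/N$. Letting $N\to\infty$, we obtain $\sum_{k\ge n}kc_k(t)\le\sum_{k\ge n}kw_k$ for all $t\ge T$. So no mass is lost. ∎

## 4 A Solution That Does Not Converge

We now prove Theorem 1.3. The mass will be split between a *reservoir*, which stays near the entropy minimiser for its own mass, and *populations* of very large clusters. Population $j$ has number density $1/L_j$ and sits near $L_jY_j$, where $Y_j$ is a slowly moving mass vector.

Two populations can push the composition of the reservoir back and forth at an arbitrarily small cost in entropy. When the composition of one of them matches that of the reservoir, it can be dissolved and replaced by a new population at a larger scale, again almost for free. We first draw the curves $Y_j$. Then we choose rates that force the populations to follow them.

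### 4.1 The Reservoir

Put $F(Y)=\sum_iY_i\ln\hat Y_i$ and $\rho_c=\sum nq_n$. For (1.4) we have
$$\ln Q_x=-F(x)+o(|x|),\qquad Q_{x-e_i}/Q_x=\hat x_i(1+o(1)),\qquad\mathcal E=\{z>0:|z|\le1\}.$$
If $m=\rho(c)\in(0,\infty)^2$ and $|m|>\rho_c$, then (1.3) is minimised at $z=\hat m$. We set
$$\mathcal H(c)=V(c)-F(m)+\sum q_n=H[c|\bar c^{\hat m}]=\min_{z\in\mathcal E}H[c|\bar c^z].$$
Let $\mathcal K$ be a compact set of such vectors $m$. We use three facts, uniformly for $\rho(c)\in\mathcal K$.

* **(R1)** If $\mathcal H(c)$ is small, the monomer densities are close to $\hat m$. This follows from the two monomer terms of $H$.
* **(R2)** If $\sum_{x,i}|x||j^i_x(c)|$ is small, so is $\mathcal H(c)$. This is Proposition 2.3 with $N_i^n=\infty$.
* **(R3)** There are finitely supported states of mass $m$ with arbitrarily small $\mathcal H$. Take $\bar c^{y\hat m}\mathbf 1_{|x|\le N}$, with $y$ fixed by the mass. Then $y\downarrow1$ as $N\to\infty$, and $\mathcal H\le|m|\ln y+\sum_{n>N}q_n$.

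### 4.2 The Curves

The force on a population at $Y$ is $f(Y,z)=(\ln(z_i/\hat Y_i))_{i=1,2}$. A motion is *downhill* if its *margin* $\omega=f\cdot Y'/\|Y'\|_2$ is positive.

**Lemma 4.1** (Curves). *There are $\omega_*>0$ and a compact set $\mathcal K$ as above with the following property. For every $\delta>0$ there are smooth embedded curves $Y_k:[k-1,k+1]\to(0,\infty)^2$, $k\ge0$, and a bounded sequence $M_k$ with $M_{k+1}=M_k+Y_{k+2}(k+1)$, such that*
$$m_k=M_k-Y_k-Y_{k+1},\qquad\bar z_k=\hat m_k\qquad\text{on }[k,k+1]$$
*satisfy:*

i) *$m_k$ lies in the interior of $\mathcal K$, all entries of $\hat Y_k$ and $\bar z_k$ are at least $1/20$, and $Y_k,Y_{k+1}$ move downhill for $z=\bar z_k$;*

ii) *on both sides of $s=k$, close to it, the margin of $Y_k$ is at least $\omega_*$;*

iii) *$|\bar z_{k+1}(k+1)-\bar z_k(k+1)|\le\delta$, and $F(m_k)+F(Y_k)-F(m_k+Y_k)\le\delta$ at $s=k+1$;*

iv) *the first entry of $\bar z_k(k)$ is within $\delta$ of $3/4$ for odd $k$, and of $1/4$ for even $k$.*

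Note that $m_{k+1}(k+1)=m_k(k+1)+Y_k(k+1)$. Thus population $k$ joins the reservoir at $s=k+1$.

*Proof.* *A reversible arc.* Let $A=\mu(\frac14,\frac34)$, $B=\mu(\frac34,\frac14)$ and $M=\mu(2,2)$. Put
$$m=M-B-Y,\qquad W(Y)=F(Y)+F(m),$$
so that $\nabla W=-f(Y,\hat m)$. Let $\xi$ and $\zeta$ be the first entries of $\hat Y$ and $\hat m$. At $Y=A$ we have $\xi=\frac14$ and $\zeta=\frac12$. While $\xi<\zeta$, the function $W$ decreases in the direction $e=(1,-1)$, so $(|Y|,W)$ are local coordinates.

Follow the level curve of $W$ from $A$ with $|Y|$ increasing. Let $h(\xi)=\xi\ln\frac\xi\zeta+(1-\xi)\ln\frac{1-\xi}{1-\zeta}$ and $\nu=h(\xi)/|h'(\xi)|$. Strict convexity gives $0<\nu<\zeta-\xi$, and
$$\frac{d\xi}{d|Y|}=\frac\nu{|Y|},\qquad\frac{d\zeta}{d|Y|}=\frac{\zeta-\xi-\nu}{|m|}>0.$$
The first entry of the composition of $Y+m$ is $\frac5{12}$, so $\xi<\frac5{12}$ throughout. The mass $|m|$ cannot tend to zero, since $W$ would then tend to $F(M-B)<W(A)$. Hence $\zeta$ reaches $\frac34$. By homogeneity, we can fix $\mu$ so large that $|m|>\rho_c$ on this compact arc.

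*An excursion.* Start from any nearby triple $(A,B,M)$ with $|A|=|B|=\mu$, and define $W$ using this triple. Fix $0<g\ll\varepsilon\ll1$ and perform four steps.

1. Move $A$ with $|A|$ increasing and $dW=-\varepsilon\,d|A|$, until $\zeta=\hat B_1-g$.
2. Pause. At the end of the pause, add $B$ to the reservoir. Create a seed $Y^\circ=g(\frac9{10},\frac1{10})$ and add it to $M$.
3. Grow the seed along $Y^\circ+u\hat m$, where $m$ is the current reservoir mass, until it reaches $B'$ with $|B'|=\mu$. This leaves $\hat m$ unchanged. It is downhill because $f(Y,\hat m)\cdot\hat m>0$ for $\hat Y\ne\hat m$. We have $B'=B+O(g)$ and $\hat B'_1>\zeta$.
4. Move $A$ back to $|A|=\mu$ with $dW=\varepsilon\,d|A|<0$. The force is now $-\nabla W+O(g)$, so this is downhill. Meanwhile $\zeta$ decreases.

The composition of a resting population is never equal to that of the reservoir. Replace every rest by a very slow motion in the direction $\pm e$ that moves its composition towards $\zeta$. This motion is downhill, and if it is slow enough all the strict inequalities above persist. The final triple is within $O(\varepsilon)$ of the initial one.

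*Iteration.* Alternate this excursion with its mirror image, using values of $\varepsilon$ with a small sum. Let $Y_k$ be the population that makes the $k$th excursion, and parametrise so that its pause ends at $s=k$. We begin two excursions early so that all $Y_k$ with $k\ge0$ are defined. Near $s=k$, the curve $Y_k$ moves along $\pm e$ with $|\xi-\zeta|\ge\frac14$. This gives ii). The other properties follow from the construction.

Each curve is injective. During its growth, $|Y|$ increases and is below $\mu$. During its excursion, $|Y|>\mu$ and $W$ decreases strictly. On the line $|Y|=\mu$, its composition is strictly monotone in $s$, because the excursion ends at a lower value of $W$.

Finally, mollify each curve slightly in $s$, extending it linearly at its ends. The downhill condition is open and convex in the velocity, so it persists. It makes a linear functional strictly increasing on short parameter intervals. Together with uniform closeness, this preserves injectivity. ∎

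### 4.3 The Channels

The remaining parameters are:

* speeds $v_0=v_1\ge v_2\ge\dots$;
* background rates $\frac12=\kappa_0\ge\kappa_1\ge\dots$;
* widths $w_j$;
* scales $L_j$ with $L_{j+1}\ge L_j^8$.

Physical time $t(s)$ is defined by $t(1)=0$ and $dt/ds=1/v_k$ on $[k,k+1]$. We put $t_k=t(k)$. Constants $C_k$ depend only on $k$ and the curves. Terms $o(1)$ vanish as the relevant scales tend to infinity, with all other parameters fixed.

We assign the background rate $a^i_x=\kappa_j|x|$ for $L_j^{1/2}<|x|\le L_{j+1}^{1/2}$, and $\kappa_0|x|$ for $|x|\le L_1^{1/2}$. Extra rates will be added near each curve $L_jY_j$.

Regard $a$ as a function on lattice edges. Put $p(x,x+e_i)=z_i$ and $p(x,x-e_i)=Q_{x-e_i}/Q_x$. For $g$ vanishing on $|x|\le2$, (1.1) becomes
$$\frac d{dt}\sum gc=\sum c\,\mathcal Lg,\qquad\mathcal Lg(x)=\sum_{x'\sim x}a_{xx'}\,p(x,x')\big(g(x')-g(x)\big).$$

Fix $j\ge1$ and write $Y=Y_j$, $L=L_j$. Let $\bar z=\bar z_{j-1}$ for $s<j$ and $\bar z=\bar z_j$ for $s\ge j$. Extend $Y$ and $\bar z$ smoothly a little to the left of $j-1$, and extend $t(\cdot)$ linearly there.

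Let $\ell$ be arclength, and $\mathbf t,\mathbf n$ the unit tangent and normal. Near the curve, write $x/L=Y(\ell)+h\,\mathbf n(\ell)$. Let $\tilde h(x)$ be a point of $(20/L)\mathbb Z$ nearest to $h$. The *tube* consists of the sites with $|\tilde h|\le4w_j$, and its *strips* are the level sets of $\tilde h$. Put
$$y=L(h-\tilde h)\in[-10,10],\qquad\varphi(x)=L\ell-y^2/10.$$
Let $\sigma(x)$ be the parameter $s$ at arclength $\varphi(x)/L$, and let $\tau(x)=t(\sigma(x))$. Along an edge, $\sigma$ and $\tilde h$ change by at most $C_j/L$.

**Lemma 4.2** (Channel). *For small $w_j$ and large $L_j$, one can add rates on the edges of the tube such that, away from its ends and its lateral boundary:*

a) *$|\mathcal L\tau-1|\le C_j|z-\bar z(\sigma)|+C_j\kappa_j/v_j$ for bounded $z$;*

b) *$|\mathcal L\tilde h|\le C_j\kappa_j$.*

*For $\sigma$ in a neighbourhood of $j$ determined by the curves, the first constant in a) can be replaced by a constant $C_*$ that depends only on $\omega_*$. All added rates are at most $C_jv_{j-1}|x|$, and at most $C_jv_j|x|$ where $\sigma\ge j$.*

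*Proof.* A lattice step $\mathbf e$ within a strip changes $\varphi$ by
$$\mathbf e\cdot(\mathbf t-y\mathbf n/5)-(\mathbf e\cdot\mathbf n)^2/10+O(w_j)+o(1).$$
Choose the step that maximises the first term, which is then at least $\|\mathbf t-y\mathbf n/5\|_2/\sqrt2$. If $|y|\ge8$, this exceeds $1.3$, so the step reduces $|y|$. If $|y|<8$, the step cannot leave the strip. Thus each site $x$ away from the final end has a neighbour $x^+$ in its strip with $\varphi(x^+)\ge\varphi(x)+\frac12$. The edges $xx^+$ form a forest.

We use the classical recursion for mean passage times on a tree. Let $\bar p(x,\cdot)$ be $p(x,\cdot)$ evaluated at $z=\bar z(\sigma(x))$. Define $u_x>0$, in order of increasing $\varphi$, by
$$\bar p(x,x^+)u_x=1+\sum_{x':\,x'^+=x}\bar p(x,x')u_{x'}.\tag{4.1}$$
Add the rate $u_x/(\tau(x^+)-\tau(x))$ to the edge $xx^+$.

By (4.1), the added rates contribute exactly $1$ to $\mathcal L\tau(x)$ when $z=\bar z(\sigma(x))$. For general $z$, the error is at most $4|z-\bar z(\sigma)|$ times the largest $u$ on an edge at $x$. The added rates contribute nothing to $\mathcal L\tilde h$. The background rates give the terms containing $\kappa_j$. Since $\sigma(x^+)-\sigma(x)\ge1/(C_jL)$, it only remains to bound $u$.

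Solving (4.1) expresses $\bar p(x,x^+)u_x$ as a sum over the forest paths that end at $x$. Each path contributes the product of the factors $R_{x'}=\bar p(x'^+,x')/\bar p(x',x'^+)$ along it. Write $\Delta$ for the increment along a step, and $f=f(Y,\bar z)$ at the parameter $\sigma$. Then
$$\ln R_{x'}=-f\cdot(x'^+-x')+O(w_j)+o(1)=-\omega\,\Delta\varphi-\Delta\Big(\frac{\omega y^2}{10}+(f\cdot\mathbf n)y\Big)+O(w_j)+o(1).$$
A path may have one exceptional step, across $\sigma=j$, which costs a bounded factor. The bracket is bounded by an absolute constant, by Lemma 4.1 i), and its increments telescope. Hence a path contributes at most $C\exp(-\frac14\sum\omega)$, where the sum runs over its steps.

At most $(2n+1)^2$ paths of length $n$ end at $x$, so $u_x\le C_j$. If $\sigma(x)$ is close to $j$, paths with fewer than $L/C_j$ steps have $\omega\ge\omega_*$ throughout. The longer paths contribute $o(1)$. This gives the constant $C_*$. ∎

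We can now define the initial datum. Take a state of mass $m_1(1)$ from (R3), with $\mathcal H\le\delta$ and support in $|x|\le L_1^{1/4}$. Add population $1$ at $L_1Y_1(1)$, and population $j$ at $L_jY_j(j-1)$ for each $j\ge2$. Each population has number density $1/L_j$, spread over the four surrounding lattice sites so that its mass is exact. The total mass is $\rho=\lim M_k$.

Let $c$ be any solution with this datum. We will always have $a^i_x\le|x|$. To separate the scales, put
$$\chi_j(x)=\min\Big\{1,\Big(2-\frac{4\ln|x|}{\ln L_j}\Big)_+\Big\},\qquad\psi_j=\chi_{j+1}-\chi_j.$$
The increments of $\chi_j$ are at most $4/(|x|\ln L_j)$, and $\psi_j=1$ on tube $j$.

Let $\theta_j$ be a Lipschitz function with $\theta_j(0)=t_{j-1}+1$ for $j\ge2$, and $\theta_1(0)=1$. Define the *box*
$$\mathcal B_j(t)=\{x\text{ in tube }j:\ |\tau(x)-t|\le\theta_j(t)+1,\ |\tilde h(x)|\le3w_j\}.$$

**Lemma 4.3** (Confinement). *Let $C_j\kappa_jt_{j+1}\le w_j$ and $t^*\le t_{j+1}$. Suppose that on $[0,t^*]$ the box stays away from the ends of the tube, and that $|\mathcal L\tau-1|\le\theta_j'$ on it. Then, uniformly on $[0,t^*]$,*
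$$\sum_{x\notin\mathcal B_j}\psi_j|x|c_x=o(1),\qquad L_j\sum_{x\in\mathcal B_j}c_x=1+o(1).$$

*Proof.* Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$G=\vartheta(\tau-t-\theta_j)\,\vartheta(t-\tau-\theta_j)\,\vartheta\big(|\tilde h|/w_j-1-t/t_{j+1}\big),$$
extended by zero outside the tube. In this proof, $C$ may depend on all parameters except the scales.

In the Taylor expansion of $(\partial_t+\mathcal L)G$, the first order terms are nonnegative, by the hypotheses and Lemma 4.2 b). The remainder is $O(1/L_j)$, because rates are $O(L_j)$ and increments are $O(1/L_j)$. Therefore
$$(\partial_t+\mathcal L)\big[|x|\psi_j(1-G)\big]\le C|x|\psi_j(1-G)+\frac{C|x|}{\ln L_j}+C\,\mathbf 1_{\rm tube}.$$
The sum $S=\sum|x|\psi_j(1-G)c_x$ vanishes initially and satisfies $S'\le CS+o(1)$. So $S=o(1)$, which proves the first claim.

For the second, test with $L_jg(|x|/L_j)$, where $g$ is Lipschitz, compactly supported in $(0,\infty)$, and equal to $1$ near the tube. The resulting sum starts at $1$, and its derivative is $O(S)$. The part of it outside the box is also $O(S)$. ∎

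### 4.4 Proof of Theorem 1.3

**Choice of parameters.** We choose the parameters in the following order. Unless a formula is given, each is taken small (the scales large) in terms of the earlier ones.

1. Let $r_*=\min\{1/40,1/(16C_*)\}$. Using (R1), choose $\delta\le r_*/4$ such that $\mathcal H\le5\delta$ implies $|z-\hat m|\le r_*/4$. Take the curves from Lemma 4.1.
2. Fix increasing constants $C_k\ge1$ that bound the curve-dependent constants used below for populations $k$ and $k+1$. Put $\Lambda_k=32C_k^2$. Choose $\eta_k$ small in terms of $\delta$ and the curves. Choose $\delta_k\le\delta$ such that $\mathcal H\le2\delta_k$ implies $|z-\hat m|\le\eta_ke^{-\Lambda_k}/(32C_k)$.
3. For $k=1,2,\dots$ in turn, set
$$T_k=\eta_{k-1}/v_{k-1}\quad(T_1=2),\qquad R_k=5T_k+\frac{8\delta}{\gamma_k\kappa_{k-1}},$$
where $\gamma_k$, from (4.3) below, depends only on $\delta_k$. Then choose $v_k$, $w_k$ and $\kappa_k$, in this order. In particular we require $C_{k+1}v_k\le\kappa_{k-1}$ and $T_{k+1}\ge2$.
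4. Choose the scales $L_j$. Each is subject to finitely many conditions, including $\varepsilon_n\le\kappa_j$ for $n>L_j^{1/2}$.

These choices give $\varepsilon_{|x|}|x|\le a^i_x\le|x|$. For $k=1$, read $\eta_0=2v_1$ below.

Put $t_k'=t_k-T_k$ (with $t_1'=0$) and $t_k''=t_k+R_k$. Phase $k$ consists of the *settling period* $[t_k',t_k'']$ and the *transport period* $[t_k'',t_{k+1}']$. In phase $k$, a term is *negligible* if it is bounded by
$$C_k\sum_{j=k}^{k+1}(w_j+\kappa_jt_{j+1})+o(1).$$
The parameters in this expression are chosen after all tolerances of phase $k$, so negligible terms are as small as we need.

On the transport period of phase $k$, put $\eta(t)=\eta_ke^{\Lambda_k(s(t)-k-1)}$, where $s(\cdot)$ is the inverse of $t(\cdot)$. We define the boxes by:

* $\theta_j'=C_j$ before $t''_{j-1}$;
* $\theta_j'=\eta(t)$ on the transport periods of phases $j-1$ and $j$;
* $\theta_j'=\frac12$ on the settling period of phase $j$.

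Since $|z|\le|\rho|$, Lemma 4.3 applies to population $j$ up to time $t''_{j-1}$ without further assumptions. That time does not depend on $v_{j-1}$. So until then, $\sigma$ is as close to $j-1$ on $\mathcal B_j$ as we wish.

**Estimates for the reservoir.** In phase $k$ put $m(t)=\sum\chi_kxc_x$ and
$$\mathcal H_k=\sum\chi_kc_x\Big(\ln\frac{c_x}{Q_x}-1\Big)-F(m)+\sum q_n=\mathcal H(\chi_kc)+o(1).$$
Define also
$$D_k=\sum\chi_k(x+e_i)D^i_x,\qquad\Gamma_k=\sum\big(1-\chi_k(x+e_i)\big)|J^i_x|.$$
As long as $z_1,z_2\ge1/40$ and $m\in\mathcal K$, we have
$$\mathcal H_k'\le-D_k+C\Gamma_k+o(1).\tag{4.2}$$

To see this, use (2.1) with $\phi_x=\ln(c_x/Q_x)$. All $c_x$ are positive for $t>0$, since the monomer densities are. The first term of (2.1) gives $-D_k$, and the third is bounded by $C\Gamma_k$. Since $\chi_k$ is nonincreasing, the second contributes at most
$$\frac C{\ln L_k}\sum_{x,i}\big(c_x\phi_x^-+c_{x+e_i}\phi_x^+\big)=o(1),$$
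where we used $\phi_x^+\le C|x|$ and the bound on $y|\ln y|$ from Lemma 2.1. Finally, $|m'|\le\Gamma_k+o(1)$.

Next, the edges appearing in $D_k$ have $a^i_x\ge\kappa_{k-1}|x|$. So (2.2) gives
$$\sum|x||j^i_x(\chi_kc)|\le C\lambda+\frac{2D_k}{\lambda\kappa_{k-1}}+o(1).$$
By (R2), there is $\gamma_k>0$, depending only on $\delta_k$, such that
$$\mathcal H_k\ge\delta_k\quad\Longrightarrow\quad D_k\ge\gamma_k\kappa_{k-1}.\tag{4.3}$$

On the support of $1-\chi_{k+2}$, all rates are at most $2\kappa_k|x|$. Hence $\sum(1-\chi_{k+2})xc_x$ equals its initial value $\rho-M_k$ up to a negligible error, and this region contributes negligibly to $\Gamma_k$.

Suppose that populations $k$ and $k+1$ are confined, with $|\sigma-s|\le\Delta$ on both boxes for some $s\in[k,k+1]$. Conservation of mass and Lemmas 4.2 and 4.3 give
$$|m(t)-m_k(s)|\le C_k\Delta+\text{negligible},\qquad\Gamma_k\le C_kv+\text{negligible}.\tag{4.4}$$
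Here $v=v_k$ if $\tau\ge t_k+1$ on $\mathcal B_k$, and $v=v_{k-1}$ otherwise.

**Induction.** We show that population $k$ is confined up to time $t_k'$, and that at this time
$$\theta_k+1\le T_k,\qquad\mathcal H_k\le3\delta.\tag{4.5}$$
This holds for $k=1$. Assume it for $k$. In each period we assume a bound on $z$, and derive a strictly better one up to the first time at which it could fail. By continuity, the bound then holds throughout the period.

*Settling.* Assume $|z-\bar z_k(k)|\le r_*$. On $\mathcal B_k$ we have
$$k-2\eta_{k-1}\le\sigma\le k+2v_k(R_k+T_k).$$
By Lemma 4.1 iii), $|z-\bar z(\sigma)|\le2r_*$ there. Lemma 4.2 a), with the constant $C_*$, gives $|\mathcal L\tau-1|\le\frac12$. So population $k$ remains confined.

The lower end of its box starts no earlier than $\tau=t_k-2T_k$ and advances at speed $\frac12$. It passes $t_k+1$ within time $5T_k$. Until then, (4.2) and (4.4) let $\mathcal H_k$ grow by at most $5CC_k\eta_{k-1}$ plus a negligible term, hence by at most $\delta$.

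Afterwards $C\Gamma_k+o(1)\le\gamma_k\kappa_{k-1}/2$, by the choice of $v_k$. By (4.3), $\mathcal H_k$ then decreases at rate at least $\gamma_k\kappa_{k-1}/2$ whenever it exceeds $\delta_k$. Thus $\mathcal H_k\le4\delta$ throughout the period, and $\mathcal H_k(t_k'')\le\delta_k$.

By (4.4), $m\in\mathcal K$ and $|\hat m-\bar z_k(k)|\le r_*/4$. Therefore $|z-\bar z_k(k)|\le r_*/2$, which improves the assumed bound. At $t_k'$ the same estimate follows from (4.5).

*Transport.* Assume $|z-\bar z_k(s(t))|\le\eta(t)/(4C_k)$. Put $\Delta=v_k(\max\{\theta_k,\theta_{k+1}\}+1)$. The values $\theta_j(t_k'')$ do not depend on $v_k$, and $\eta'=\Lambda_kv_k\eta$. So the choice of $v_k$ gives
$$\Delta\le2\eta(t)/\Lambda_k.$$
In particular, both boxes stay in $\{\sigma<k+1\}$. The lower end of $\mathcal B_k$ keeps advancing, so $\tau\ge t_k+1$ on it. On both boxes,
$$|\mathcal L\tau-1|\le C_k\big(|z-\bar z_k(s(t))|+\Delta\big)+\text{negligible}\le\eta(t).$$
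Hence both populations remain confined, and (4.2)–(4.4) keep $\mathcal H_k\le\delta_k$. It follows that
$$|z-\bar z_k(s(t))|\le\frac{\eta_ke^{-\Lambda_k}}{32C_k}+C_k\Delta+\text{negligible}\le\frac{\eta(t)}{8C_k},$$
which improves the assumed bound. At $t_k''$ the same estimate follows from the settling period.

*Handover.* At time $t'_{k+1}$ we have $s=k+1-\eta_k$ and $\theta_{k+1}+1\le\eta_k/v_k=T_{k+1}$. Passing from $\chi_k$ to $\chi_{k+1}$ adds population $k$ to the reservoir. Since $\ln Q_x=-F(x)+o(|x|)$ and $\sum\psi_kc_x(1+|\ln c_x|)=o(1)$, we obtain
$$\mathcal H_{k+1}\le\mathcal H_k+\big[F(m_k)+F(Y_k)-F(m_k+Y_k)\big]_{s=k+1}+C_k\eta_k+\text{negligible}\le3\delta$$
by Lemma 4.1 iii). This is (4.5) for $k+1$.

**Conclusion.** We have $t_k'\to\infty$ and $|z(t_k')-\bar z_k(k)|\le r_*$ for all $k$. By Lemma 4.1 iv), $z_1(t_k')$ is alternately within $1/20$ of $3/4$ and of $1/4$. ∎
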